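\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Dirac's Rule and the Optimal Accuracy of Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53D50, 81S10}

\begin{abstract}
We study arbitrary continuous linear maps from the functions on a compact
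symplectic $2n$-manifold to Hermitian $d\times d$ matrices. We prove a sharp
form of the Groenewold--van Hove theorem: the relative error in Dirac's
commutator rule is at least a constant times $d^{-2/n}$. This rate is
attained by geometric quantization with the half-form correction, and the
theorem answers a question of Charles and Polterovich. We also show that
Dirac's rule and a polynomial bound on the dimension force the classical
limit to be a system of finitely many point charges.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Geometric quantization grew out of Dirac's requirement that Poisson brackets
should go over into commutators. Given a symplectic manifold $X$, one asks
for a linear map $Q$ from real functions to Hermitian operators such that
\begin{equation}\label{dirac}
\frac{i}{\hbar}\,[Q(f),Q(g)] = Q(\{f,g\}).
\end{equation}
Groenewold \cite{Gr} and van Hove \cite{vH} discovered that on $\bbR^{2n}$
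this rule conflicts with irreducibility. From now on $X$ will be compact and
connected, of dimension $2n>0$. In that case every solution of
(\ref{dirac}) by matrices is trivial, meaning that it vanishes on all
functions of mean zero: see \cite{Av}, \cite{GM} and \cite{GGG}.

\medskip
The rule survives asymptotically. Bordemann, Meinrenken and Schlichenmaier
\cite{BMS} proved this for prequantized K\"ahler manifolds. Borthwick and
Uribe \cite{BU} extended their result to all prequantized $X$ by means of an
almost complex structure (see also \cite{MM}). The outcome is a sequence of
Hilbert spaces, with dimensions of order $k^n$, and Toeplitz operators
$T_k(f)$ satisfying
\begin{equation}\label{three}
\begin{gathered}
\norm{T_k(f)}\to\norm{f}_\infty,\qquad T_k(f)T_k(g)=T_k(fg)+O(k^{-1}),\\
ik\,[T_k(f),T_k(g)]=T_k(\{f,g\})+O(k^{-1}).
\end{gathered}
\end{equation}
With the half-form correction the last error improves to $O(k^{-2})$. This
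is due to Charles \cite{Ch} in the K\"ahler case, and to Charles and
Polterovich \cite{CP} for symplectic manifolds satisfying a parity condition.

Can one do better? It is noted in \cite{CP}, on the basis of \cite{Ch}, that
K\"ahler quantizations cannot gain another power of $k$. Whether an abstract
quantization can do so is left there as an open question. The difficulty is
that an abstract quantization has no symbol calculus. We are told about
commutators and nothing about products. (The uniqueness theorems of Ioos,
Kazhdan and Polterovich \cite{IKP} for the sphere and the torus take an
expansion of the product as an axiom.)

The main purpose of this paper is to settle the question, with no axioms on
the quantization beyond continuity. Absorb Planck's constant by writing
$\rho=Q/\hbar$, and let $\delta_r(\rho)$ be the norm of the bilinear map
$i[\rho(f),\rho(g)]-\rho(\{f,g\})$ with respect to the $C^r$ norms of $f$ and
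$g$. We will prove (Theorem \ref{main}) that for every $r$ there are $R$ and
$C$ such that every continuous linear map $\rho$ into Hermitian $d\times d$
matrices satisfies
\begin{equation}\label{sharp}
\norm{\rho(f)}\;\le\; C\,d^{\,2/n}\,\delta_r(\rho)\,\norm{f}_{C^R}
\qquad\hbox{for all $f$ of mean zero.}
\end{equation}
The case $\delta_r(\rho)=0$ is the classical no-go theorem. For the half-form
quantization both sides are of order $k$, so up to a constant it is the best
matrix approximation to the Poisson bracket of its size. For surfaces,
(\ref{sharp}) says that the rate $d^{-2}$ of the matrix models of Hoppe
\cite{Ho} and Zeitlin \cite{Ze} cannot be improved in operator norm. Larger
Hilbert spaces do not help either, as long as their dimensions are
polynomial in $k$: an error $o(k^{-2})$ in Dirac's rule then forces the
quantization to be trivial (Theorem \ref{poly}).

Along the way we find all the possible classical limits. If Dirac's rule
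holds with error $o(1)$ and the dimension is $o(k^{(p+1)n})$, the limit is a
system of at most $p$ point charges on $X$. Thus $k^n$ is the least possible
growth. Below the threshold $k^{2n}$, a product rule follows from Dirac's
rule, up to a central factor which rescales Planck's constant.

The idea behind (\ref{sharp}) is as follows. The product
$A\circ B=\frac12(AB+BA)$ obeys the classical identity
\begin{equation}\label{jordan}
(A\circ B)\circ C-A\circ(B\circ C)=\tfrac14\,[B,[A,C]].
\end{equation}
If $Q(f)\circ Q(g)$ were known to equal $Q(fg)+o(k^{-2})$, this would
contradict Dirac's rule at once. In general nothing of the kind is true,
because $Q$ may describe several particles, with charges of very different
sizes. We define the number of particles in terms of the operators alone,
and bound it using the dimension. We then confine all the particles but one
to fixed regions. For the remaining one, invariance under Hamiltonian shears
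forces a product rule which is accurate enough for (\ref{jordan}) to apply.

Section 2 collects elementary estimates, and Section 3 treats the classical
limit. The argument just outlined takes the form of a vanishing theorem,
proved in Section 4. In Section 5 we deduce the main results.

\section{Almost Representations of the Poisson Algebra}

\subsection{Definitions}\label{defs}

Let $\frakg$ be the Poisson Lie algebra of real smooth functions of mean zero
on $X$, and $\frakg(V)$ the subalgebra of functions with compact support in
an open set $V$. We write $|f|_s$ for the $C^s$ norm. Throughout, $\rho$
denotes a linear map from $\frakg$ to the Hermitian operators on a Hilbert
space of finite dimension $d\geq1$, continuous in the $C^\infty$ topology.
We extend it to complex functions by linearity. Set
$$
D(f,g)=i[\rho(f),\rho(g)]-\rho(\{f,g\}),
$$
$$
\norm{\rho}_s=\sup_{|f|_s\le1}\norm{\rho(f)},\qquad
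\delta_r(\rho)=\sup_{|f|_r,\,|g|_r\le 1}\norm{D(f,g)}.
$$
Constants called $C$ may change from line to line. When we deal with
sequences they are independent of the index $k$, which is usually omitted.

In a Darboux chart we allow the symplectic form to be a constant multiple of
the standard one, $\omega_0$, so that the chart can be as large a ball as we
like. Euclidean balls are denoted $B(x,\ell)$, or $B(\ell)$ if $x=0$. A
Hamiltonian prescribed on a compact part of a chart will be cut off, and
given mean zero by adding a bump function elsewhere in the chart, without
further comment.

We will use three standard facts.

\smallskip\noindent
(F1) Consider a sequence of continuous linear or bilinear maps into normed
spaces, defined on Fr\'echet spaces of smooth functions with supports in
fixed compact sets. If it is pointwise bounded, it is uniformly bounded
relative to some $C^s$ norm (Banach--Steinhaus). If it also tends to zero
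pointwise, its norm relative to $C^{s+1}$ tends to zero (Arzel\`a--Ascoli).

\smallskip\noindent
(F2) A bilinear map bounded by $M|f|_s|g|_s$ extends to a linear map on
functions $F(x,y)$, bounded by $CM|F|_{2s+4n+1}$. To see this, cut off the
Fourier series of $F$. (The bilinear bound is needed for slightly larger
supports.)

\smallskip\noindent
(F3) By iterated integration, a function $f$ of mean zero supported in a cube
is a sum $\sum\partial_au_a$, with $u_a$ supported in the cube and
$|u_a|_s\le C|f|_s$. Hence, for connected $V$, every $f\in\frakg(V)$ is a
finite sum of terms $\partial_au$, with $u$ supported in arbitrarily small
Darboux balls. For $V=X$ the balls can be chosen independently of $f$, with
$|u|_s\le C|f|_s$. Each $\partial_au$ is a bracket $\{g,u'\}$ of elements of
$\frakg(V)$, where $g$ is linear on the ball and $u'$ is $u$ minus a bump
function supported away from $\supp g$.

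\subsection{Transport and regularity}

Suppose that $h_t,f_t\in\frakg$ satisfy $\partial_tf_t=\{h_t,f_t\}$, so that
$f_t$ is carried along by a Hamiltonian flow. Let $U_t$ solve
$\partial_tU_t=i\rho(h_t)U_t$, $U_0=1$. The derivative of
$U_t^*\rho(f_t)U_t$ is $-U_t^*D(h_t,f_t)U_t$, which gives the usual Egorov
estimate (cf.\ \cite{CP}):
\begin{equation}\label{egorov}
\norm{\rho(f_1)-U_1\rho(f_0)U_1^*}\le\delta_r(\rho)\int_0^1|h_t|_r|f_t|_r\,dt.
\end{equation}
Thus $\norm{\rho(f)}$ is a nearly invariant seminorm. Buhovsky and Ostrover
\cite{BO} showed that invariant norms which are continuous in $C^\infty$ are
automatically continuous in $C^0$. We need only a crude approximate version
of this phenomenon.

\begin{lemma}\label{regular}
For every $r$ there is an $R\ge r$ such that, for all $s\ge R$ and all $\rho$,
$$
\norm{\rho}_s\le C_s\bigl(\norm{\rho}_{s+1}+\delta_r(\rho)\bigr).
$$
\end{lemma}

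\begin{proof}
By (F3) it suffices to bound $\rho(\partial_au)$, where $|u|_s\le1$ and $u$
is supported in $B(1)$ in a fixed chart. Write
$u=\sum c_\xi\,\chi\,e^{i\xi\cdot x}$, where $\xi\in\bbZ^{2n}$, $\chi$ is a
fixed cutoff, and $|c_\xi|\le C(1+|\xi|)^{-s}$. The term $\xi=0$ is harmless.

For $\xi\ne0$ let $L=|\xi|^{1/3}$. Cut $\chi$ into $O(L^{2n})$ pieces $\chi'$,
supported in balls of radius $1/L$, with $|\chi'|_q\le C_qL^q$. Let
$g=\partial_a(\chi'e^{i\xi\cdot x})$, and put the origin at the center of its
ball. Let $A_t$ be the linear Hamiltonian flow which multiplies $\xi$ by
$e^{-t}$, multiplies the conjugate direction by $e^t$, and fixes their
orthogonal complement. For $0\le t\le\log L$ the function $g\circ A_t$ is
supported in the unit ball, and $|g\circ A_t|_r\le C|\xi|^{r+1}$. At
$t=\log L$ each derivative costs at most a factor $CL^2$, whether it falls on
the phase or on the amplitude. So (\ref{egorov}) gives
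$$
\norm{\rho(g)}\le C|\xi|^{1+2(s+1)/3}\norm{\rho}_{s+1}
+C|\xi|^{r+2}\delta_r(\rho).
$$
After multiplication by $L^{2n}|c_\xi|$ this is summable over $\xi$, provided
$s$ is large in terms of $r$ and $n$.
\end{proof}

\subsection{Almost commuting matrices}

If the Fourier transform of $\psi'$ is integrable, then for Hermitian $A,A'$
and any $B$, Duhamel's formula gives
\begin{equation}\label{lip}
\norm{\psi(A)B-B\psi(A')}\le C_\psi\norm{AB-BA'}.
\end{equation}
For any matrix $G$ let $\wh G=G(1+G^*G)^{-1/2}$, a contraction. Applying
(\ref{lip}) to $\psi(t)=t(1+t^2)^{-1/2}$ and the Hermitian block matrix with
off-diagonal entries $G$ and $G^*$, we get
\begin{equation}\label{hat}
\|A\wh G-\wh GA'\|\le C\norm{AG-GA'}.
\end{equation}

For a finite tuple $B=(B_j)$ we write $\norm{Bv}^2=\sum\norm{B_jv}^2$. The
next lemma describes the effect of measuring $A$ with resolution $\ell$.

\begin{lemma}\label{measure}
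Let $A$ be Hermitian, $v$ a unit vector, and $\ell>0$. There are a
probability measure on $\bbR$, with expectation $\bbE$, and unit vectors
$v_t$ such that $\norm{(A-t)v_t}\le\ell$ and, for every tuple $B$,
$$
\bigl(\bbE\norm{Bv_t}^2\bigr)^{1/2}\le\norm{Bv}+C\ell^{-1}\sum\norm{[A,B_j]}.
$$
\end{lemma}

\begin{proof}
Fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and let
$u_t=\ell^{-1/2}\chi((t-A)/\ell)v$. Take the measure $\norm{u_t}^2dt$ and
$v_t=u_t/\norm{u_t}$. The Fourier transform of $u_t$ is
$\ell^{1/2}\hat\chi(\ell s)e^{-isA}v$. Now use Plancherel's theorem and
$\norm{[B_j,e^{-isA}]}\le|s|\norm{[A,B_j]}$.
\end{proof}

For Hermitian $d\times d$ matrices $A_1,\dots,A_p$, let $\Spec_\ell(A)$ be the
set of $y\in\bbR^p$ for which some unit vector $v$ satisfies
$\norm{(A_j-y_j)v}\le\ell$ for all $j$.

\begin{lemma}\label{count}
The set $\Spec_\ell(A)$ is covered by $C_p\,d$ cubes of side $\ell$.
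\end{lemma}

\begin{proof}
Let $P_j(t)$ be the spectral projection of $A_j$ for $[t-2p\ell,t+2p\ell]$,
and let $P(y)=P_p(y_p)\cdots P_1(y_1)$. For $y$ and $v$ as above,
$$
\norm{v-P(y)v}\le\sum\norm{(1-P_j(y_j))v}\le1/2.
$$
The integral over $\bbR^p$ of the squared Hilbert--Schmidt norm of $P(y)$ is
$(4p\ell)^pd$. So $\Spec_\ell(A)$ has measure at most $4(4p\ell)^pd$.
Finally, any lattice cube of side $\ell$ which meets $\Spec_\ell(A)$ is
contained in $\Spec_{2\ell}(A)$.
\end{proof}

Given a sequence of finite-dimensional Hilbert spaces $\calH_k$, we denote by
$\calM$ the $C^*$-algebra of bounded sequences of operators, modulo those
which tend to zero in norm.

\section{The Classical Limit}

\subsection{Counting states}

\begin{definition}
Let $\hbar_k>0$ tend to zero. A {\em Dirac quantization} is a sequence of
continuous linear maps $Q_k$ from $\frakg$ to the Hermitian operators on
Hilbert spaces $\calH_k$, of finite dimensions $d_k$, such that for all
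$f,g\in\frakg$,
\begin{equation}\label{dq}
\norm{Q_k(f)}=O(1),\qquad
\Bigl\|\frac{i}{\hbar_k}[Q_k(f),Q_k(g)]-Q_k(\{f,g\})\Bigr\|\to0.
\end{equation}
It is {\em trivial} if $\norm{Q_k(f)}\to0$ for all $f\in\frakg$.
\end{definition}

By (F1) both conditions hold uniformly relative to some $C^r$ norm. The
classes of the $Q(f)$ generate a commutative unital $C^*$-subalgebra of
$\calM$. Its spectrum, $\Sigma$, is a weakly compact set of linear functionals
on $\frakg$, all bounded by $C|f|_r$. We call $\Sigma$ the {\em classical
limit}. The quantization is trivial exactly when $\Sigma=\{0\}$.

A functional $\mu$ belongs to $\Sigma$ if and only if no finite sum
$\sum(Q(f_j)-\mu(f_j))^2$ is invertible in $\calM$. By a diagonal argument,
this means that along some subsequence there are unit vectors $v_k$ with
\begin{equation}\label{quasi}
\norm{(Q_k(f)-\mu(f))v_k}\to0\quad\hbox{for all }f\in\frakg.
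\end{equation}
Let $\phi$ be a Hamiltonian diffeomorphism. Applying (\ref{egorov}) to
$Q/\hbar$, we see that $f\mapsto\mu(f\circ\phi)$ has the same property, along
the same subsequence. In particular $\Sigma$ is a union of coadjoint orbits.
An orbit of dimension $2m$ ought to account for about $\hbar^{-m}$ states,
and we now show that this follows from (\ref{dq}).

\begin{theorem}\label{weyl}
Let $\mu\in\Sigma$. If the skew form $\mu(\{f,g\})$ on $\frakg$ has rank at
least $2m$, then $\limsup\hbar_k^m\,d_k>0$.
\end{theorem}

\begin{proof}
We may assume $m\ge1$, and we work along a subsequence as in (\ref{quasi}).
Choose $f_a,f_a^*\in\frakg$, $1\le a\le2m$, so that the matrix
$\mu(\{f_a^*,f_b\})$ is the identity. Put
$$
x_a=Q(f_a)-\mu(f_a),\qquad z_{ab}=Q(\{f_a^*,f_b\})-\mu(\{f_a^*,f_b\}).
$$
Commutators among these operators and the $Q(f_a^*)$ are $O(\hbar)$. Let
$\epsilon\to0$ bound the errors in (\ref{dq}) for the pairs $(f_a^*,f_b)$. For
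$y\in\bbR^{2m}$ consider the function on unit vectors
$$
\Phi_y(v)=\norm{zv}+M\norm{(x-y)v}.
$$
The constant $M\ge1$, and a further constant $0<\gamma<1/2$, will be chosen
below.

Since the matrix $\mu(\{f_a^*,f_b\})$ is invertible, the inverse function
theorem shows that for every $y$ in a small ball about $0$ there is a point
of the orbit of $\mu$ at which $x=y$ and $|z|\le\gamma$. As $\Phi_y$ is
$M$-Lipschitz in $y$, it follows that $\min\Phi_y\le2\gamma$ throughout this
ball when $k$ is large. Let $v$ be a minimizer, and set
$\lambda=\norm{(x-y)v}$ and $\beta=\norm{zv}$. We claim that
$\lambda\le C\hbar^{1/2}$. Then $\Spec_{C\hbar^{1/2}}(x)$ contains a fixed
ball, and the theorem follows from Lemma \ref{count}.

To prove the claim we measure one coordinate and then translate the result
back to $y$. Assume $\lambda>0$, and choose $a$ with
$\norm{(x_a-y_a)v}^2\ge\lambda^2/(2m)$. Let $\alpha=1/(8m)$, so that
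$(1-\frac1{2m})^{1/2}\le1-2\alpha$. Apply Lemma \ref{measure} to $x_a-y_a$,
with $\ell=\alpha\lambda$. Writing $e_a$ for the $a$-th basis vector, we get
$$
(\bbE\,t^2)^{1/2}\le2\lambda,\qquad
\bigl(\bbE\norm{zv_t}^2\bigr)^{1/2}\le\beta+C\hbar/\lambda,
$$
$$
\bigl(\bbE\norm{(x-y-te_a)v_t}^2\bigr)^{1/2}\le(1-\alpha)\lambda+C\hbar/\lambda.
$$
Let $U_t=\exp(itQ(f_a^*)/\hbar)$. Then $\norm{U_t^*zU_t-z}\le C|t|$, and the
derivative of $U_t^*x_bU_t$ is $-(e_a)_b-U_t^*z_{ab}U_t+O(\epsilon)$. Therefore
\begin{align*}
\norm{zU_tv_t}&\le\norm{zv_t}+C|t|,\\
\norm{(x-y)U_tv_t}&\le\norm{(x-y-te_a)v_t}
+C|t|\bigl(\norm{zv_t}+|t|+\epsilon\bigr).
\end{align*}
By minimality, $\beta+M\lambda\le\bbE\,\Phi_y(U_tv_t)$. Using the
Cauchy--Schwarz inequality and $\beta,\lambda\le2\gamma$, we obtain
$$
M\alpha\lambda\le C\lambda+CM(\gamma+\epsilon)\lambda+CM\hbar/\lambda,
$$
where $C$ is independent of $M$ and $\gamma$. Taking $M$ large and $\gamma$
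small proves the claim.
\end{proof}

\subsection{Point charges and the product rule}

Sums of point masses form coadjoint orbits of $\frakg$, familiar as the point
vortices of \cite{MW}. No other orbits occur when the growth is polynomial.

\begin{theorem}\label{charges}
Let $p\ge0$ be an integer, and suppose that $d_k=o(\hbar_k^{-(p+1)n})$. Then
every $\mu\in\Sigma$ has the form
$$
\mu(f)=\sum_{j=1}^pa_jf(x_j),\qquad a_j\in\bbR,\ x_j\in X.
$$
In particular, a Dirac quantization with $d_k=o(\hbar_k^{-n})$ is trivial.
\end{theorem}

\begin{proof}
By Theorem \ref{weyl} the form $\mu(\{f,g\})$ has rank less than $2(p+1)n$.
Extend $\mu$ to a distribution on $X$. If $\mu$ is not a constant multiple of
the volume on a Darboux ball $V$, then by (F3) the form is nonzero on
$\frakg(V)$. Disjoint balls give orthogonal subspaces, so $\mu$ is locally
constant outside a finite set. The complement of that set is connected, and
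the volume annihilates $\frakg$. So we may take $\mu$ to have finite support.

Suppose that $\mu$ has order $j\ge1$ at a point, which we make the origin of
a Darboux chart containing no other point of the support. Powers of linear
forms span the homogeneous polynomials. So there is a linear form $y$ such
that $\mu(f)\ne0$, where $f\in\frakg$ is supported in the chart and equals
$y^j$ near $0$. For each $t>0$ there is a Hamiltonian diffeomorphism $\phi$,
supported in the chart, with $y\circ\phi=ty$ near $0$. Then
$\mu(f\circ\phi)=t^j\mu(f)$, which is impossible because $\Sigma$ is bounded
and invariant.

Thus $\mu$ is a sum of point masses. Each nonzero mass contributes $2n$ to
the rank, so there are at most $p$ of them.
\end{proof}

Let $\ol f$ denote the mean of $f$, and extend $Q_k$ to $C^\infty(X)$ by
$Q_k(1)=1$.

\begin{corollary}\label{product}
Suppose that $d_k=o(\hbar_k^{-2n})$. There is a bounded sequence of Hermitian
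operators $A_k$, commuting with each $Q_k(f)$ up to $o(1)$, such that for
$f,g\in\frakg$,
$$
Q_k(f)Q_k(g)=A_k\,Q_k(fg-\ol{fg})+\ol{fg}\,A_k^2+o(1).
$$
If $Q_k(h)^2-Q_k(h^2)\to0$ for one nonconstant real function $h$, then for all
$f,g\in C^\infty(X)$,
$$
\norm{Q_k(f)}\to\norm{f}_\infty,\qquad\norm{Q_k(f)Q_k(g)-Q_k(fg)}\to0.
$$
\end{corollary}

\begin{proof}
By Theorem \ref{charges} and invariance, $\Sigma$ consists of the functionals
$f\mapsto af(x)$, where $x$ ranges over $X$ and $a$ over a compact subset of
$\bbR$. The charge $a$ is a continuous function on $\Sigma$. Let $A_k$
represent it in $\calM$. The first identity holds at each point of $\Sigma$,
hence in $\calM$.

For the second part we may assume $\ol h=0$. The hypothesis says that
$a^2h^2=ah^2+(1-a)\ol{h^2}$ on $X$. At a zero of $h$ this gives $a=1$. So
$\Sigma=X$, and the same holds for every subsequence of the $Q_k$. Both
conclusions follow.
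\end{proof}

\noindent
{\em Remark.} The thresholds are sharp for prequantized $X$. Let $T_k$ be as
in (\ref{three}). On the $p$-th tensor power of its Hilbert space, take the
sum of the $p$ copies of $T_k(f)$. This is a Dirac quantization, with $d_k$ of
order $k^{pn}$, whose classical limit has $p$ charges.

\section{The Vanishing Theorem}

This section is devoted to the proof of the following result.

\begin{theorem}\label{vanish}
Fix $r\ge1$ and $\nu>0$. Let $\rho_k$ be a sequence of maps as in
\S\ref{defs}, of dimensions $d_k$. Suppose that there are positive numbers
$\delta^{(k)}\ge\delta_r(\rho_k)$ such that
$$
\delta^{(k)}\to0,\qquad \delta^{(k)}\norm{\rho_k}_r\to0,\qquad
d_k\le(\delta^{(k)})^{-\nu}.
$$
Then $\norm{\rho_k(f)}\to0$ for every $f\in\frakg$.
\end{theorem}

We write $\delta=\delta^{(k)}$, $N=\norm{\rho_k}_r$, and $\tau=\delta^{1/4}$.
We may assume that $N\le\delta^{-1}$.

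\subsection{The number of particles}

By a {\em ring} we mean an open set $U\subset X$ with smooth functions
$I:U\to\bbR$ and $\theta:U\to\bbR/2\pi\bbZ$, such that $\{I,\theta\}=1$ and
$I$ generates a $2\pi$-periodic flow on $U$. A function is {\em elementary} in
$U$ if it has the form $\{\theta,a\}$ for a real $a\in C_c^\infty(U)$.

For connected $V$, the space $\frakg(V)$ is spanned by functions which are
elementary in rings contained in $V$. Indeed, near any point, polar
coordinates about a nearby center in one of the $n$ Darboux planes define a
small ring containing the point. Two centers in each plane give $2n$ angles
whose Hamiltonian vector fields form a local frame. These fields have zero
divergence. So any $\partial_au$ with small support, being the divergence of a
vector field with small support, is a sum of $2n$ elementary functions. Now
apply (F3).

For $f$ of mean zero, possibly complex, define
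$$
e(f)=\wh G,\quad\hbox{where } G=\rho(f)/\tau.
$$
This contraction detects the states on which $\rho(f)$ is at least of size
$\tau$. If $f$ and $g$ have disjoint supports, then (\ref{hat}), applied to
real and imaginary parts, gives
\begin{equation}\label{comm}
\norm{[e(f),\rho(g)]}\le C\delta^{3/4}|f|_r|g|_r,\qquad
\norm{[e(f),e(g)]}\le C\delta^{1/2}|f|_r|g|_r.
\end{equation}
Note that $e(f)^*$ is obtained by replacing $f$ with its complex conjugate.

\begin{definition}
The {\em particle number} of the sequence $\rho_k$ is the supremum of those
$p\ge0$ for which there are functions $f_1,\dots,f_p$, independent of $k$ and
elementary in disjoint rings, with $e(f_1)\cdots e(f_p)\ne0$ in $\calM$.
\end{definition}

To pass from $\wh G$ back to $G$ we will use the identity
\begin{equation}\label{ident}
G=\wh G\wh G^*G+(1+GG^*)^{-1/2}\,\wh G.
\end{equation}

\begin{lemma}\label{cutoff}
Let $S$ and $G$ be sequences of matrices with $0\le S\le1$ and $[S,G]\to0$.
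The following are equivalent:
\begin{enumerate}
\item $\wh GS\to0$.
\item $G\psi(S)\to0$ for all real $\psi\in C_c^\infty(0,\infty)$.
\item $\psi(S)G\psi(S)\to0$ for all such $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\psi(S)$ and $P'=\psi_1(S)$, where $\psi_1\in C_c^\infty(0,\infty)$
equals $1$ on $\supp\psi$. By (\ref{lip}), $GP=P'GP+o(1)=P'GP'P+o(1)$, so (2)
and (3) are equivalent. Since $\|\wh GP\|\le\norm{GP}$, and $S$ is uniformly
approximated by operators $\psi(S)$, (2) implies (1). If (1) holds, then
$\wh GP\to0$, and $\wh G^*P'\to0$ by (\ref{hat}). So (\ref{ident}) gives
$\norm{GP}\le o(1)\norm{GP}+o(1)$, which proves (2).
\end{proof}

\begin{lemma}\label{finite}
The particle number is at most $40r\nu$.
\end{lemma}

\begin{proof}
Suppose that $e(f_1)\cdots e(f_p)\ne0$, where $p>40r\nu$ and $f_j$ is
elementary in $U_j$. Put $L=\delta^{-1/(20r)}$, so that $d^2=o(L^p)$. We will
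construct ladder operators with more joint frequencies than the dimension
allows.

Consider first one ring $U$, with $f=\{\theta,a\}$. Say that $g$ has frequency
$m$ if $\{I,g\}=img$. If $m\ne0$ and $g$ has compact support, then $g$ has mean
zero. Choose a real $b\in C_c^\infty(U)$ of frequency $0$ which equals $1$
near the orbits of $\supp a$. Choose $h\in\frakg(U)$ equal to $I$ near
$\supp b$. Expand $a=\sum a_l$, where $a_l$ has frequency $l$. For any integer
$\lambda$,
$$
\{be^{-i\lambda\theta},\,a_le^{i\lambda\theta}\}=-i\lambda\,\{\theta,a_l\}.
$$
Let $\lambda\in[2L,L^2]$. Denote by $\Gamma_\lambda$ the set consisting of
$be^{-i\lambda\theta}$, the $a_le^{i\lambda\theta}$ with $|l|\le L$, and their
complex conjugates. Its members have $C^r$ norms $O(L^{2r})$, and their
frequencies lie within $L$ of $\pm\lambda$.

Apply $\rho$ to the last identity, divide by $\lambda$, and sum over
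$|l|\le L$. The errors $D$ add up to $O(\delta L^{4r})=o(\tau)$. The omitted
terms $|l|>L$ contribute $O(NL^{-q})$ for every $q$, which is also $o(\tau)$.
Hence for every bounded sequence of Hermitian operators $P$,
\begin{equation}\label{ladder}
\norm{P\rho(f)P}\le C\max_{g\in\Gamma_\lambda}\norm{\rho(g)P}^2+o(\tau).
\end{equation}

Carry this out in each $U_j$, and let $A_j=\rho(h_j)$ and $Y=\Spec_L(A)$. By
Lemma \ref{count}, $Y-Y$ is covered by $O(d^2)$ cubes of side $L$. Since
$d^2L^p=o(L^{2p})$, for large $k$ we can choose integers
$\lambda_j\in[2L,L^2]$ so that
\begin{equation}\label{far}
\hbox{no vector $(\pm\lambda_1,\dots,\pm\lambda_p)$ is within $L$ of $Y-Y$}
\end{equation}
in the supremum norm.

We now replace the $f_j$, one at a time, by sequences
$g_j\in\Gamma_{\lambda_j}$, keeping the product nonzero in $\calM$. Because
$\delta^{1/2}L^{4r}\to0$, (\ref{comm}) shows that factors from different
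rings, and their adjoints, commute in $\calM$. At the $j$-th step let $E$ be
the product of the other factors, and $S=E^*E$. For $g=f_j$ or
$g\in\Gamma_{\lambda_j}$ we have $[S,\rho(g)/\tau]\to0$, and $e(g)E=0$ is
equivalent to $e(g)S=0$. By Lemma \ref{cutoff} there is a $P=\psi(S)$ for
which $P\rho(f_j)P$ is not $o(\tau)$. Let $g_j$ attain the maximum in
(\ref{ladder}). Then $\rho(g_j)P$ is not $o(\tau)$, so $e(g_j)S\ne0$ by the
same lemma.

Thus $F=e(g_1)\cdots e(g_p)$ satisfies $\norm{F}\ge c>0$ along a subsequence.
If $m_j$ is the frequency of $g_j$, then (\ref{hat}) gives
$$
[A_j,F]=m_jF+o(1).
$$
So the commutators among $A_1,\dots,A_p$ and $B=\norm{F}^2-F^*F$ tend to zero.
Start with a unit vector in $\ker B$, and apply Lemma \ref{measure} to
$A_1,\dots,A_p$ in turn, with $\ell=c^2/(4p)$. At each step choose an outcome
$y_j$ for which the sum of the squares of the previous deviations is at most
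its expectation. This yields a unit vector $v$ with
$$
\norm{Bv}^2+\norm{(A-y)v}^2\le p\ell^2+o(1).
$$
Then $\norm{Fv}^2\ge c^2/2$ and $\norm{(A-y-m)Fv}=O(1)$. For large $k$ both
$y$ and $y+m$ therefore lie in $Y$, contradicting (\ref{far}).
\end{proof}

\subsection{Isolating one particle}

Let $p$ be the particle number. If $p=0$, then $\rho(f)=o(\tau)$ for all
elementary $f$, and Theorem \ref{vanish} follows. So assume $p\ge1$. Fix
$f_1,\dots,f_p$ and disjoint rings $U_1,\dots,U_p$ realizing $p$. Put
$$
E=e(f_2)\cdots e(f_p),\qquad S=E^*E,
$$
with $S=1$ if $p=1$. Let $\Pi_t$ be the spectral projection of $S$ for
$[t,\infty)$. We write $B=O_+(a)$ if $\norm{B\Pi_t}=O(a)$ for each fixed $t>0$,
and we define $o_+$ in the same way. By Lemma \ref{cutoff},
\begin{equation}\label{one}
\rho(f_1)\ \hbox{is not}\ o_+(\tau).
\end{equation}
On the other hand, if $f$ and $g$ are elementary in disjoint rings inside
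$U_1$, the maximality of $p$ gives
\begin{equation}\label{nottwo}
e(f)e(g)=o_+(1).
\end{equation}
We will show that these two statements are incompatible. Only the restriction
of $\rho$ to $\frakg(U_1)$ will be used from now on.

First we make $\rho$ a band matrix relative to $S$, by an averaging which is
standard for almost commuting matrices (see e.g.\ \cite{Ha}). Let
$W=\delta^{1/8}$. Let $\kappa\ge0$ be a Schwartz function with integral $1$
and Fourier transform supported in $[-1,1]$. Set
$$
\rho^t(f)=e^{itS/W}\rho(f)e^{-itS/W},\qquad\rho'=\int\kappa(t)\rho^t\,dt.
$$
By (\ref{comm}), $\norm{\rho^t(f)-\rho(f)}\le C|t|\,\delta^{5/8}|f|_r$. So
$\rho'(f)-\rho(f)=o(\tau)$, and (\ref{one}) and (\ref{nottwo}) hold for
$\rho'$. The error in Dirac's rule for $\rho'$ is the average of the errors for
the $\rho^t$, minus
$$
i\int\kappa(t)\,[\rho^t(f)-\rho'(f),\,\rho^t(g)-\rho'(g)]\,dt
=O(\delta^{5/4})\,|f|_r|g|_r.
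$$
We may therefore replace $\rho$ by $\rho'$. We still have
$$
\norm{\rho(f)}\le N|f|_r,\quad\norm{D(f,g)}\le C\delta|f|_r|g|_r,\quad
\norm{[S,\rho(f)]}\le C\delta^{3/4}|f|_r.
$$
In addition, $\rho(f)$ now has {\em bandwidth} $W$: its matrix elements vanish
between eigenvectors of $S$ whose eigenvalues differ by more than $W$.

Next we introduce exponential weights, in the manner of Combes and Thomas
\cite{CT}. A {\em weight} is an operator $w=\delta^{u(S)}$, where $u\ge0$ is a
fixed smooth function whose derivative has compact support. If $B$ has
bandwidth $2W$, then
\begin{equation}\label{band}
\norm{w^{-\sigma}Bw^\sigma}\le C\norm{B},\qquad0\le\sigma\le1.
\end{equation}
Indeed, $B$ is block tridiagonal for a partition of the spectrum of $S$ into
intervals of length $2W$, and $w$ varies by a bounded factor over adjacent
intervals. Differentiating in $\sigma$ and applying (\ref{band}) to
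$[u(S),\rho(h)]$, we find that
$\norm{w^{-1}\rho(h)w-\rho(h)}\le\delta^{1/2}|h|_r$ for large $k$. By
Gronwall's inequality the propagator in (\ref{egorov}) then satisfies
\begin{equation}\label{prop}
\norm{w^{-1}U_1^{\pm1}w}\le\exp\Bigl(\delta^{1/2}\int_0^1|h_t|_r\,dt\Bigr).
\end{equation}

Call a sequence $B$ {\em local} if $\norm{B}$ is bounded by a power of
$\delta^{-1}$ and, for all fixed $t'<t$, both $(1-\Pi_{t'})B\Pi_t$ and
$(1-\Pi_{t'})B^*\Pi_t$ are $O(\delta^\infty)$. Local sequences form a
$*$-algebra. If $B$ is local and $\norm{A}$ is bounded by a power of
$\delta^{-1}$, then
\begin{equation}\label{calc}
\begin{gathered}
\norm{AB\Pi_t}\le\norm{A\Pi_{t'}}\norm{B\Pi_t}+O(\delta^\infty),\\
\norm{B^*\Pi_t}\le\norm{B\Pi_{t'}}+O(\delta^\infty).
\end{gathered}
\end{equation}
Each $\rho(g)$ is local. So is $\psi(\rho(g))$ for $\psi\in C_c^\infty(\bbR)$.
To see this, write it as a Fourier integral of the $e^{is\rho(g)}$. The range
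$|s|>\delta^{-1/2}$ contributes $O(\delta^\infty)$. In the remaining range use
(\ref{prop}), with $u=0$ on $[t,\infty)$ and $u$ an arbitrarily large constant
on $(-\infty,t']$.

\begin{lemma}\label{disjoint}
Let $V_+,V_-\subset U_1$ be disjoint connected open sets. For
$f\in\frakg(V_+)$ and $g\in\frakg(V_-)$,
$$
\rho(f)\rho(g)=o_+(1).
$$
\end{lemma}

\begin{proof}
By linearity we may take $f$ and $g$ to be elementary in rings inside $V_+$
and $V_-$. Let $c,c_1$ be smooth functions with values in $[0,1]$, vanishing
near $0$ and equal to $1$ outside $[-1,1]$, with $c_1c=c$. Put
$P=c(\rho(g))$, $P'=c_1(\rho(g))$, and $G=\rho(f)/\tau$.

Since $P'=P'e(g)^2+o(1)$, (\ref{nottwo}) gives $\wh GP'=o_+(1)$, and likewise
$\wh GP=o_+(1)$. Also $GP=P'GP+O(\delta/\tau)$ by (\ref{lip}). From
(\ref{ident}) and (\ref{calc}) we get
$$
\norm{GP\Pi_t}\le\|\wh GP'\Pi_{t/2}\|\,\norm{GP\Pi_t}+o(1).
$$
Thus $\rho(f)P=o_+(\tau)$. This applies to every function elementary in a
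ring inside $V_+$, so $\rho(u)P=O_+(\tau)$ for all $u\in\frakg(V_+)$.

The estimate improves itself. By (F3), $u=\sum\{u_j,u_j'\}$ with
$u_j,u_j'\in\frakg(V_+)$. Using (\ref{calc}),
$$
\rho(u)P^2=P\rho(u)P+O(\delta)
=i\sum P[\rho(u_j),\rho(u_j')]P+O(\delta)=O_+(\tau^2).
$$
Repeating the argument with $P^2$ in place of $P$ gives
$\rho(u)P^4=O_+(\delta)$. By symmetry and (\ref{calc}), we also have
$P_f^4\rho(g)=O_+(\delta)$, where $P_f=c(\rho(f))$.

Finally, let $b(x)=x(1-c(x)^4)$. Then
$$
\rho(f)\rho(g)=\rho(f)P^4\rho(g)+\rho(f)P_f^4\rho(g)(1-P^4)
+b(\rho(f))\,b(\rho(g)).
$$
The first two terms are $O_+(\delta(1+N))$, hence $o_+(1)$. The function $b$ is
bounded and vanishes at $0$, so $b(\rho(f))=b(\rho(f))e(f)^2+o(1)$, and
similarly for $g$. The third term is therefore $o_+(1)$ by (\ref{nottwo}).
\end{proof}

\subsection{Products near the diagonal}

Fix $t_0>0$ and a point of $U_1$. Take a Darboux chart $B(20n+1)\subset U_1$
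centered at the point, and let $\Omega=B(20n)$. Let $w$ be a weight with $u=0$
on $[t_0/2,\infty)$ and $u=5$ on $(-\infty,t_0/4]$. We write
$\norm{B}_w=\norm{Bw}$.

Let $V_\pm$ be the halves $\{\pm x_1>0\}$ of the chart. Choose bump functions
$\chi_\pm$ with integral $1$, supported in $V_\pm\setminus\ol\Omega$. For $f$
and $g$ supported in the chart, define
$$
Z(f\otimes g)=\rho\Bigl(f-\chi_+\int f\Bigr)\,\rho\Bigl(g-\chi_-\int g\Bigr).
$$
This equals $\rho(f)\rho(g)$ when $f$ and $g$ have mean zero. By (F2), $Z$
extends to $C_c^\infty(\Omega\times\Omega)$. For some $s$, and all
$h\in\frakg(\Omega)$,
$$
\norm{Z(F)}\le C\delta^{-2}|F|_s,\qquad
\norm{i[\rho(h),Z(F)]-Z(\{h,F\})}\le C\delta N|h|_r|F|_s.
$$
Here $h$ acts on both variables of $F$.

Apply Lemma \ref{disjoint}, (F1) and (F2). After increasing $s$, we obtain a
sequence $\zeta\to0$, which we take to be at least $\delta(1+N)$, such that
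\begin{equation}\label{off}
\norm{Z(F)}_w\le\zeta\,|F|_s\quad\hbox{if}\quad
\supp F\subset B(e_1,\tfrac12)\times B(-e_1,\tfrac12).
\end{equation}
Suppose that $\partial_tF_t=\{h_t,F_t\}$, with $h_t\in\frakg(\Omega)$ and
$|h_t|_r\le M$, where $M\ge1$. Then
\begin{equation}\label{move}
\norm{Z(F_1)}_w\le3\norm{Z(F_0)}_w+C\zeta M^6\max_t|F_t|_s.
\end{equation}
For $M\le\delta^{-1/2}$ this follows from the proof of (\ref{egorov}) and from
(\ref{prop}). For larger $M$ it is trivial, since $\delta^{-2}\le\zeta M^6$.

We say that $F$ vanishes to order $j$ if all its derivatives of order less
than $j$ vanish on the diagonal.

\begin{lemma}\label{diagonal}
For every $j\ge2$ there is an $R_j$ with the following property. If $F$
vanishes to order $j$ and is supported in a fixed compact subset of
$\Omega\times\Omega$, then
$$
\norm{Z(F)}_w\le C\zeta\,|F|_{R_j}.
$$
\end{lemma}

\begin{proof}
We begin with large $j$. Suppose that $F$ is supported in
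$B(x,\ell)\times B(y,\ell)$, where $\ell$ is small and $|x-y|\ge5\ell$. Move the
pair $(x,y)$ to $(e_1,-e_1)$ by translating its midpoint to the origin,
rotating, and dilating. The two points remain at least $5\ell$ apart. So the
two balls can be translated along with their centers by Hamiltonians which
are linear on each ball and have $C^r$ norm $O(\ell^{-r})$. By (\ref{off}) and
(\ref{move}),
$$
\norm{Z(F)}_w\le C\zeta\,\ell^{-6r}|F|_s.
$$
Now let $F$ vanish to order $j$, and apply a Whitney partition of unity on the
complement of the diagonal. For each dyadic $\ell$ there are $O(\ell^{-4n})$
pieces of the above kind, each with $C^s$ norm at most $C\ell^{j-s}|F|_j$.
Summing, we obtain the lemma for $j>s+6r+4n$.

\smallskip
We continue by descending induction. Assume the result for $j+1$, where
$j\ge2$. Let $\calP_j$ be the space of homogeneous polynomials of degree $j$ on
$\bbR^{2n}$. A function $F$ which vanishes to order $j$ has a symbol
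$T:\Omega\to\calP_j$, namely the term of degree $j$ in the Taylor expansion of
$F(x,x+\xi)$ in $\xi$. Conversely, given $T$ supported in $B(3)$, put
$$
F_T(x,x+\xi)=\chi(\xi)\,T(x)(\xi),\qquad q(T)=\norm{Z(F_T)}_w,
$$
where $\chi\in C_c^\infty(B(1))$ equals $1$ near $0$. For an $R\ge s$ to be
chosen, define
$$
\sigma=\sup\{q(T):\ \supp T\subset B(1),\ |T|_R\le1\}.
$$
This is finite for each $k$, and it suffices to prove that $\sigma\le C\zeta$.
Indeed, a general $F$ is a sum of boundedly many pieces, each of which is
either supported away from the diagonal or can be translated into
$B(1)\times B(1)$ using (\ref{move}). After the translation, a piece of the
second kind differs from some $F_T$ by a function vanishing to order $j+1$.
Cutting and translating also shows that
\begin{equation}\label{bigger}
q(T)\le C_R(\sigma+\zeta)|T|_R\quad\hbox{if }\supp T\subset B(2).
\end{equation}

To bound $\sigma$ we use shears which move points very little but have large
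derivatives. Fix a unit vector $v$ and let $y(x)=\omega_0(v,x)$, so that
$y(v)=0$. For $K\ge1$, $0<a\le1/4$, and an angle $\alpha$, set
$$
\phi(x)=x+a\sin\bigl(Ky(x)/a+\alpha\bigr)\,v.
$$
This is the time-one map of a Hamiltonian depending only on $y$, which we cut
off outside $B(5)$. Let $\supp T\subset B(2)$. The symbol of
$F_T\circ(\phi\times\phi)$ is
$$
(\phi^*T)(x)=\exp\Bigl(K\cos\bigl(Ky(x)/a+\alpha\bigr)\,\frakn\Bigr)\,T(\phi(x)),
$$
where $\frakn=y(\xi)\,\partial_v$ acts on $\calP_j$ and $\frakn^{j+1}=0$. Apply
(\ref{move}) to $F_T$, and the induction hypothesis to
$F_T\circ(\phi\times\phi)-F_{\phi^*T}$. This gives
\begin{equation}\label{shear}
q(\phi^*T)\le3\,q(T)+C\zeta\,(K/a)^m\,|T|_m,
\end{equation}
where $m\ge s$ and $C$ do not depend on $K$, $a$, $\alpha$ or $R$.

The average of $\phi^*T$ over $\alpha$ is
$$
\sum_{l=0}^j\frac{K^l}{l!}\,\frakn^l\,\frac1{2\pi}\int_0^{2\pi}
(\cos\alpha)^l\,T(x+a\sin\alpha\;v)\,d\alpha.
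$$
This is a polynomial in $K$. The coefficient of $K^2$ is
$\frac14\frakn^2M_aT$, where $M_a$ is convolution with a probability measure
supported in the closed ball of radius $a$. We extract this coefficient by
interpolation at $K,2K,\dots,(j+1)K$. Then (\ref{shear}) yields
\begin{equation}\label{gain}
q(\frakn^2M_aT)\le CK^{-2}q(T)+C\zeta\,(K/a)^m\,|T|_m.
\end{equation}

It remains to remove $M_a$ without losing derivatives. Take $R=3m+2$. Let
$\supp T\subset B(1)$ and $|T|_R\le1$. Define
$$
a_i=2^{-i-2},\qquad T_0=T,\qquad T_{i+1}=(1-M_{a_i})T_i.
$$
All the $T_i$ are supported in $B(2)$, and $|T_i|_R\le2^i$. Each factor $1-M_a$
gains a factor $Ca$ at the cost of one derivative. Using this for the last
$R-m$ factors,
$$
|T_i|_m\le C\,2^{i}\,2^{-(R-m)i}=C\,2^{-(2m+1)i}.
$$
In particular $T=\sum M_{a_i}T_i$, with convergence in $C^m$. Apply
(\ref{gain}) to $T_i$, with $a=a_i$ and with $2^iK$ in place of $K$. By
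(\ref{bigger}), both resulting series are dominated by multiples of
$\sum2^{-i}$, and
$$
q(\frakn^2T)\le CK^{-2}(\sigma+\zeta)+CK^m\zeta.
$$

Because $j\ge2$, the image of $\frakn^2$ contains $y^j$. As $v$ varies, these
powers span $\calP_j$. So there is a fixed finite set of vectors $v$ such that
every $T$ is a sum of terms $\frakn^2T'$, with $T'$ obtained from $T$ by a
constant linear map. Hence $\sigma\le CK^{-2}(\sigma+\zeta)+CK^m\zeta$.
Choosing for $K$ a large constant, we conclude that $\sigma\le C\zeta$.
\end{proof}

\subsection{End of the proof}

A symmetric function $F(x,y)$ which vanishes on the diagonal vanishes to order
$2$. So Lemma \ref{diagonal} is a product rule: up to $O(\zeta)$ in the norm
$\norm{\cdot}_w$, the operator $\rho(f)\circ\rho(g)$ depends only on the
function $fg$. We now combine this with (\ref{jordan}).

Let $\Pi=\Pi_{t_0/2}$, so that $\norm{B\Pi}\le\norm{B}_w$. Let $\tilde w$ be a
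second weight, with $u=0$ on $[t_0,\infty)$ and $u=5$ on $(-\infty,t_0/2]$.
With $R=\max(R_2,r+1)$, define
$$
N_*=\sup\{\norm{\rho(u)}_{\tilde w}:\ u\in\frakg(B(9)),\ |u|_R\le1\}.
$$
If $A$ and $B$ have bandwidth $2W$, then
\begin{equation}\label{mixed}
\norm{AB}_{\tilde w}+\norm{BA}_{\tilde w}\le
C\norm{A}_{\tilde w}\norm{B\Pi}+C\delta^5\norm{A}\norm{B}.
\end{equation}
This follows by writing $B=B\Pi+B(1-\Pi)$, and using (\ref{band}) and
$(1-\Pi)\tilde w=\delta^5(1-\Pi)$.

Fix $\chi\in\frakg(B(9))$ equal to $1$ on $B(8)$. Suppose that $f$, $g$, $h$,
$fg$ and $gh$ all belong to $\frakg(B(8))$. We regard $f$ and $g$ as fixed, and
assume $|h|_R\le1$. By Lemma \ref{diagonal} the operators
\begin{align*}
B_1&=\rho(f)\circ\rho(g)-\rho(\chi)\circ\rho(fg),\\
B_2&=\rho(g)\circ\rho(h)-\rho(\chi)\circ\rho(gh),\\
B_3&=\rho(fg)\circ\rho(h)-\rho(gh)\circ\rho(f)
\end{align*}
satisfy $\norm{B_i\Pi}\le C\zeta$. They have bandwidth $2W$ and norm
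$O(\delta^{-2})$. Three applications of (\ref{jordan}) give
\begin{align*}
\tfrac14[\rho(g),[\rho(f),\rho(h)]]
={}&B_1\circ\rho(h)-B_2\circ\rho(f)+B_3\circ\rho(\chi)\\
&+\tfrac14[\rho(fg),[\rho(\chi),\rho(h)]]
-\tfrac14[\rho(gh),[\rho(\chi),\rho(f)]].
\end{align*}
The commutators with $\rho(\chi)$ are $O(\delta)$, because
$\{\chi,h\}=\{\chi,f\}=0$. On the other hand,
$$
-[\rho(g),[\rho(f),\rho(h)]]=\rho(\{g,\{f,h\}\})+D(g,\{f,h\})+i[\rho(g),D(f,h)].
$$
Estimating each product by (\ref{mixed}), we obtain
\begin{equation}\label{double}
\norm{\rho(\{g,\{f,h\}\})}_{\tilde w}\le C(\zeta N_*+\delta).
\end{equation}

Every derivative $\partial_au$ with $u\in C_c^\infty(B(1))$ is such a double
bracket, with $f$ and $g$ independent of $u$ and $|h|_R\le C|u|_R$. To see
this, take $g$ supported in $B(2)$ with $\{g,\cdot\}=\partial_a$ on $B(1)$. Take
$f$ supported in $B(5)$ with $\{f,\cdot\}=\partial_1$ on $B(4)$. Let $h$ be the
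compactly supported solution of $\partial_1h=u-u(\cdot-3e_1)$. Then
$\{g,\{f,h\}\}=\partial_au$. To arrange the five conditions on the means,
modify $g$ in the shell between $B(5)$ and $B(8)$, so that it has mean zero and
takes the values $0,1,0,1$ on four disjoint balls there. Add bump functions to
$f$ in the first two balls to make $\int f=\int fg=0$. Add bump functions to
$h$ in the last two to make $\int h=\int gh=0$. The double bracket is
unchanged.

By (F3), any element of $\frakg(B(9))$ is a sum of boundedly many translates,
within $\Omega$, of such derivatives, with control of the $C^R$ norms. By
(\ref{egorov}) and (\ref{prop}), a translation costs a factor $3$ and an error
$O(\delta)$. So (\ref{double}) implies $N_*\le C(\zeta N_*+\delta)$. Since
$\zeta\to0$, we conclude that $N_*=O(\delta)$.

Thus $\norm{\rho(u)\Pi_{t_0}}=O(\delta)$ for all $u\in\frakg(B(9))$. The number
$t_0$ and the center of the chart were arbitrary. Applying a partition of unity
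to $a$ in $f_1=\{\theta,a\}$, we find that $\rho(f_1)=O_+(\delta)$. This
contradicts (\ref{one}), and completes the proof of Theorem \ref{vanish}. \qed

\section{The Optimal Error in Dirac's Rule}

We can now prove the inequality announced in the introduction.

\begin{theorem}\label{main}
Let $X$ be a compact connected symplectic manifold of dimension $2n>0$. For
every $r\ge1$ there exist $R$ and $C$ such that, for every $d$ and every
continuous linear map $\rho$ from $\frakg$ to the Hermitian $d\times d$
matrices,
$$
\norm{\rho}_R\le C\,d^{\,2/n}\,\delta_r(\rho).
$$
\end{theorem}

\begin{proof}
Take $R$ as in Lemma \ref{regular}. By that lemma and continuity,
$\norm{\rho}_R$ is finite whenever $\delta_r(\rho)$ is. If the theorem fails,
there is a sequence $\rho_k$ such that, with $N=\norm{\rho_k}_R$,
$$
\delta_R(\rho_k)\le\delta_r(\rho_k)<\delta:=\frac{N}{k\,d^{\,2/n}}.
$$
In particular $\delta/N\to0$.

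We first show that $N\le Cd^{1/n}$. Otherwise $N/d^{1/n}\to\infty$ along a
subsequence. Then $Q=\rho/N$ is a Dirac quantization, with $\hbar=1/N$ and
$d=o(\hbar^{-n})$. It is trivial by Theorem \ref{charges}. Since
$\norm{Q}_R=1$, the Arzel\`a--Ascoli theorem gives $\norm{\rho}_{R+1}=o(N)$. This
contradicts Lemma \ref{regular}.

It follows that $\delta N\le C/k$ and $\delta\le Ck^{-1}d^{-1/n}$. For large $k$
the hypotheses of Theorem \ref{vanish} therefore hold, with $R$ in place of $r$
and $\nu=n$. So $\rho(f)\to0$ for every $f$. By (F1) and Lemma \ref{regular},
$N\to0$. But writing $f$ as a sum of brackets, as in (F3), shows that
$N\le C(N^2+\delta)$. Hence $N\le C\delta$ for large $k$, a contradiction.
\end{proof}

For quantizations with a given Planck constant we get the same order of error
under a much weaker restriction on the dimension.

\begin{theorem}\label{poly}
Let $Q_k$ be a Dirac quantization with $d_k=O(\hbar_k^{-\nu})$ for some
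$\nu>0$. If
$$
\Bigl\|\frac{i}{\hbar_k}[Q_k(f),Q_k(g)]-Q_k(\{f,g\})\Bigr\|=o(\hbar_k^2)
$$
for every pair $f,g\in\frakg$, then $Q_k$ is trivial.
\end{theorem}

\begin{proof}
Let $\rho=Q/\hbar$. By (F1) there is an $r$ with $\norm{\rho}_r=O(\hbar^{-1})$ and
$\delta_r(\rho)=o(\hbar)$. Apply Theorem \ref{vanish} with
$\delta=\max(\delta_r(\rho),\hbar^2)$.
\end{proof}

Both theorems are sharp, by the following existence result.

\begin{theorem}\cite{CP}\label{fine}
Suppose that $[\omega/2\pi]$ is integral, and that $c_1(TX)$ is even on the
kernel of $[\omega]:H_2(X,\bbZ)\to\bbR$. Then $X$ has a Dirac quantization with
$k\hbar_k\to1$ and $d_k\sim(k/2\pi)^n\,\hbox{\rm vol}(X)$, for which
$\norm{Q_k(f)}=\norm{f}_\infty+O(k^{-1})$ and
\begin{equation}\label{cp}
[Q_k(f),Q_k(g)]=\frac{\hbar_k}{i}\,Q_k(\{f,g\})+O(k^{-3}).
\end{equation}
\end{theorem}

After scaling $\omega$, the hypothesis holds for all closed surfaces and for
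complex projective spaces. It also holds for every prequantized spin
manifold. For $\rho=Q_k/\hbar_k$ and large $r$, (F1) gives
$\delta_r(\rho)=O(1/k)$, while $\norm{\rho}_R\ge ck$ and $d^{2/n}=O(k^2)$. So on
these manifolds the two sides in Theorem \ref{main} have the same order.

Theorem \ref{poly} also answers the question raised in \cite[\S1.2]{CP}.

\begin{corollary}
On no compact symplectic manifold of positive dimension is there a sequence of
continuous linear maps $Q_k$, into Hermitian matrices of size polynomial in
$k$, for which $\norm{Q_k(f)}\to\norm{f}_\infty$ and {\rm(\ref{cp})} holds with
$k\hbar_k\to1$ and remainder $o(k^{-3})$.
\end{corollary}

\section{Concluding Remarks}

Two numbers produced by geometric quantization, the growth rate $k^n$ and the
accuracy $k^{-2}$, turn out to be bounds imposed by the Poisson Lie algebra
itself. No other choice of polarization, operator or ordering can improve on
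them, and neither can a construction which uses none of these.

\medskip
Two questions are left open. First, we do not know whether Theorem \ref{poly}
remains true with no bound on the dimension. The bound enters the proof only
through Lemma \ref{finite}, so a counterexample would need infinite particle
number. Second, Theorem \ref{main} holds on every compact connected symplectic
manifold, but we have shown its exponent to be optimal only under the
hypothesis of Theorem \ref{fine}. In the remaining cases the best possible rate
may depend on arithmetic properties of $[\omega]$ and $c_1$.

\begin{thebibliography}{99}

\bibitem{Av} A.\ Avez: Repr\'esentation de l'alg\`ebre de Lie des
symplectomorphismes par des op\'erateurs born\'es, {\it C. R. Acad. Sci. Paris}
{\bf279} (1974) 785--787.

\bibitem{BMS} M.\ Bordemann, E.\ Meinrenken, and M.\ Schlichenmaier: Toeplitz
quantization of K\"ahler manifolds and gl$(N)$, $N\to\infty$ limits, {\it Comm.
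Math. Phys.} {\bf165} (1994) 281--296.

\bibitem{BU} D.\ Borthwick and A.\ Uribe: Almost complex structures and
geometric quantization, {\it Math. Res. Lett.} {\bf3} (1996) 845--861.

\bibitem{BO} L.\ Buhovsky and Y.\ Ostrover: On the uniqueness of Hofer's
geometry, {\it Geom. Funct. Anal.} {\bf21} (2011) 1296--1330.

\bibitem{Ch} L.\ Charles: Semi-classical properties of geometric quantization
with metaplectic correction, {\it Comm. Math. Phys.} {\bf270} (2007) 445--480.

\bibitem{CP} L.\ Charles and L.\ Polterovich: Asymptotic representations of
Hamiltonian diffeomorphisms and quantization, arXiv:2009.05856.

\bibitem{CT} J.\ M.\ Combes and L.\ Thomas: Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators, {\it Comm. Math.
Phys.} {\bf34} (1973) 251--270.

\bibitem{GM} V.\ Ginzburg and R.\ Montgomery: Geometric quantization and no-go
theorems, {\it Banach Center Publ.} {\bf51} (2000) 69--77.

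\bibitem{GGG} M.\ Gotay, J.\ Grabowski, and H.\ Grundling: An obstruction to
quantizing compact symplectic manifolds, {\it Proc. Amer. Math. Soc.} {\bf128}
(2000) 237--243.

\bibitem{Gr} H.\ J.\ Groenewold: On the principles of elementary quantum
mechanics, {\it Physica} {\bf12} (1946) 405--460.

\bibitem{Ha} M.\ B.\ Hastings: Making almost commuting matrices commute, {\it
Comm. Math. Phys.} {\bf291} (2009) 321--345.

\bibitem{Ho} J.\ Hoppe: {\it Quantum theory of a massless relativistic surface
and a two-dimensional bound state problem}, Ph.D.\ thesis, MIT (1982).

\bibitem{IKP} L.\ Ioos, D.\ Kazhdan, and L.\ Polterovich: Almost
representations of algebras and quantization, arXiv:2005.11693.

\bibitem{MM} X.\ Ma and G.\ Marinescu: Toeplitz operators on symplectic
manifolds, {\it J. Geom. Anal.} {\bf18} (2008) 565--611.

\bibitem{MW} J.\ Marsden and A.\ Weinstein: Coadjoint orbits, vortices, and
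Clebsch variables for incompressible fluids, {\it Physica D} {\bf7} (1983)
305--323.

\bibitem{vH} L.\ van Hove: Sur certaines repr\'esentations unitaires d'un groupe
infini de transformations, {\it Acad. Roy. Belg. Cl. Sci. M\'em.} {\bf26}
(1951), no.\ 6.

\bibitem{Ze} V.\ Zeitlin: Finite-mode analogs of 2D ideal hydrodynamics:
coadjoint orbits and local canonical structure, {\it Physica D} {\bf49} (1991)
353--362.

\end{thebibliography}
\end{document}
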